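# A short proof of the uniform Calderón–Zygmund estimate in multiscale homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niu and Zhuge proved that the operators $-\operatorname{div}(A(x/\varepsilon_1,\dots,x/\varepsilon_n)\nabla)$ satisfy $W^{1,p}$ estimates in $C^1$ domains, uniformly in all the $\varepsilon_j$. We give a short proof from textbook tools. It needs no convergence rate, no reiterated homogenization and no induction on $n$. The same proof gives the estimate for all Bohr almost periodic coefficients, with no condition on the modulus of almost periodicity.

## 1. Introduction

Let $0<\Lambda\le1$. A measurable $d\times d$ matrix field $a$, not necessarily symmetric, is *$\Lambda$-elliptic* if $\xi\cdot a\xi\ge\Lambda|\xi|^2$ and $|a\xi|\le\Lambda^{-1}|\xi|$ for all $\xi\in\mathbb R^d$. We study the problem
$$-\operatorname{div}(a\nabla u)=\operatorname{div}f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$

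**Theorem 1** (Niu–Zhuge [NZ2, Theorem 1.1]). *Let $\Omega\subset\mathbb R^d$ be a bounded $C^1$ domain and $1<p<\infty$. Let $A(y_1,\dots,y_n)$ be $\Lambda$-elliptic and $\mathbb Z^d$-periodic in each $y_j$, with*
$$|A(y)-A(y')|\le L\Big(\sum_j|y_j-y_j'|\Big)^\tau$$
*for some $L>0$ and $\tau\in(0,1]$. Let $a(x)=A(x/\varepsilon_1,\dots,x/\varepsilon_n)$ with $\varepsilon_j\in(0,1]$. Then for $f\in L^p(\Omega)^d$ the solution of (1) satisfies*
$$\|\nabla u\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)},$$
*where $C$ depends only on $d,n,\Lambda,p,\tau,L$ and $\Omega$.*

### Previous results

The case $n=1$ goes back to Avellaneda and Lin [AL1, AL2]; see also [CP, S2]. For several well-separated scales, Niu, Shen and Xu [NSX] proved Lipschitz estimates. Without scale separation, Niu and Zhuge first proved $C^\alpha$ estimates [NZ1] and then Theorem 1.

Recently Niu, Wang, Xu and Zhuge [NWXZ] proved the uniform Lipschitz estimate without scale separation. They use the $W^{1,p}$ estimate of [NZ2] as a key input. To my knowledge, the proof in [NZ2] is the only previous proof of Theorem 1.

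For almost periodic coefficients, Armstrong and Shen [AS] proved uniform $W^{1,p}$ estimates in $C^{1,\alpha}$ domains. They assume that the modulus of almost periodicity is $O((\log R)^{-\beta})$ for some $\beta>3/2$.

### What is new

We use a single property of the coefficients. For $\eta>0$, define the set of *$\eta$-periods* of $a$ by
$$P(a,\eta)=\{s\in\mathbb R:\ \|a(\cdot+se_i)-a\|_{L^\infty(\mathbb R^d)}\le\eta\ \text{ for } i=1,\dots,d\},$$
where matrices carry the operator norm. This set is symmetric and contains $0$.

Let $N(a,\eta)$ be the supremum of the sizes of finite sets of real numbers in which no two distinct elements differ by an $\eta$-period. This number is unchanged when $a$ is translated, dilated or transposed.

**Theorem 2.** *Let $1<p<\infty$. There are $\eta>0$ and $K\ge1$, depending only on $d,\Lambda,p$, with the following property. Let $\Omega$ be a bounded $C^1$ domain, and let $a$ be $\Lambda$-elliptic on $\mathbb R^d$ with $N=N(a,\eta)<\infty$. Then for $f\in L^p(\Omega)^d$, problem (1) has a unique solution $u\in W_0^{1,p}(\Omega)$, and*
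$$\|\nabla u\|_{L^p(\Omega)}\le C(d,\Lambda,p,\Omega)\,K^{N}\,\|f\|_{L^p(\Omega)}.$$

**Proof of Theorem 1 from Theorem 2.** Let $m=\lceil n(L/\eta)^{1/\tau}\rceil$, and divide $[0,1)^n$ into $m^n$ boxes of side $1/m$. Among any $m^n+1$ real numbers there are two, $s$ and $s'$, such that $(s/\varepsilon_j)_j$ and $(s'/\varepsilon_j)_j$ lie in the same box modulo $\mathbb Z^n$. Then for every $i$,
$$\|a(\cdot+(s-s')e_i)-a\|_\infty\le L(n/m)^\tau\le\eta .$$
Hence $N(a,\eta)\le m^n$, whatever the $\varepsilon_j$ are. ∎

This argument needs only a modulus of continuity for $A$. Applied to the numbers $sM_{ij}$, it also covers $a(x)=A(Mx)$ with $A$ continuous and periodic, uniformly in the entries of $M$. Theorem 2 also removes the decay hypothesis of [AS] from the estimate for (1), which appears to be new.

**Corollary 3.** *Let $A$ be $\Lambda$-elliptic and Bohr almost periodic, that is, a uniform limit of trigonometric polynomials. Let $\Omega$ be a bounded $C^1$ domain and $1<p<\infty$. For $a=A(\cdot/\varepsilon)$, the solution of (1) satisfies $\|\nabla u\|_p\le C\|f\|_p$ with $C$ independent of $\varepsilon>0$.*

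*Proof.* Take a trigonometric polynomial $T$ with $\|A-T\|_\infty\le\eta/3$. Then $N(a,\eta)=N(A,\eta)\le N(T,\eta/3)$, which is finite by the box argument. ∎

### The method

Let $w=|\nabla u|^2$. The proof of Theorem 2 has three parts.

1. A translation by $\eta$-periods nearly preserves the equation. If it is small, Caccioppoli's inequality shows that it nearly preserves $w$. So where the $\eta$-periods are dense, a local average of $w$ is nearly invariant under *all* small translations. This turns weak convergence of energies into a strong bound (§3).
2. Suppose the $\eta$-periods are $\ell$-dense in $[0,R]$. A covering argument then bounds the averages of $w$ at scale $\ell$ by those at scale $R$, in $L^{p/2}$, with a constant independent of $R/\ell$ (§4).
3. At most $N$ such ranges $[\ell,R]$ lead from any small scale up to the scale of the domain (§5).

For comparison, the proof in [NZ2] is an induction on $n$ that starts from the one-scale theorem. Each step reperiodizes the coefficients and proves a quantitative gradient approximation with smoothed reiterated correctors. That approximation uses a convergence-rate theorem from [NSX] together with Meyers and $H^2$ estimates. A large-scale real-variable theorem of Shen then bounds a twice-averaged gradient, and small-scale regularity removes the averages. The argument has to be repeated at the boundary.

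None of those results is used here, and one lemma handles small scales, large scales, the interior and the boundary. The price is that $\eta$ and $K$ come from compactness, whereas the constant in [NZ2] is computable in principle. The dependence on $n,\tau,L$ is explicit here.

Several ingredients are borrowed:

- The compactness method is from [AL1], and the derivation of $W^{1,p}$ bounds from local approximation is from [CP].
- The covering argument follows Acerbi and Mingione [AM].
- Differences along periods appear in [MS], and differences along almost periods in [S1, AGK].
- The box principle also underlies the use of Dirichlet's theorem in [NZ2]. A different, Fourier-analytic count of bad scales appears in [NWXZ].

## 2. Classical tools

Write $B_r=B_r(0)$ and $y_+=\max(y,0)$. For a ball $B$, let $kB$ be the concentric ball with $k$ times the radius. We extend $u$ and $f$ by zero outside $\Omega$.

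**Averages.** Let $S_tg(x)$ be the mean of $g$ over $B_t(x)$. The operators $S_t$ are convolutions, so they commute with each other and with translations. For $g\ge0$,
$$S_sg\le (t/s)^dS_tg\qquad\text{if } s\le t, \tag{2}$$
$$2^{-d}\int_Bg\le\int_BS_tg\le\int_{2B}g\qquad\text{if $B$ is a ball of radius at least $t$}, \tag{3}$$
$$\|S_tg(\cdot+y)-S_tg\|_{L^1(\mathbb R^d)}\le C_d\,\frac{|y|}{t}\,\|g\|_{L^1(\mathbb R^d)}. \tag{4}$$
The last two follow from Fubini's theorem. For the lower bound in (3), note that $B\cap B_t(x)$ contains a ball of radius $t/2$ whenever $x\in B$.

**Flatness.** Call $\Omega$ *$\eta$-flat* if there are a unit vector $\nu$ and $c\in[-5,5]$ such that, within $B_4$, the sets $\Omega$ and $\{x\cdot\nu>c\}$ coincide outside the slab $\{|x\cdot\nu-c|\le\eta\}$.

If $\Omega$ is a bounded $C^1$ domain, there is $r_0=r_0(\Omega,\eta)>0$ such that $(\Omega-x)/r$ is $\eta$-flat for all $x\in\mathbb R^d$ and $0<r\le r_0$. Indeed, if $B_{4r}(x)$ meets $\partial\Omega$, use the tangent plane at a common point. Otherwise take $c=\pm5$.

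**Constant coefficients.** The only regularity theorem we use is the classical gradient bound in balls and half-balls; see [GM]. Let $\bar a$ be constant and $\Lambda^3$-elliptic, and let $H$ be any open half-space, possibly containing $B_4$. Suppose $u\in H^1(B_4)$ vanishes on $B_4\setminus H$ and $\operatorname{div}(\bar a\nabla u)=0$ in $B_4\cap H$. Then
$$\|\nabla u\|_{L^\infty(B_3\cap H)}\le C(d,\Lambda)\|\nabla u\|_{L^2(B_4\cap H)}. \tag{5}$$

**Qualitative periodic homogenization.** The next lemma is standard [MT, S2]. We include Tartar's proof for completeness.

**Lemma 4.** *Let $b_k$ be $\Lambda$-elliptic and $s_k\mathbb Z^d$-periodic, with $0<s_k\to0$. There are a subsequence and a constant $\Lambda^3$-elliptic matrix $\bar a$ with the following property. If $U$ is a ball, $u_k\rightharpoonup u$ in $H^1(U)$, $g_k\to0$ in $L^2(U)$ and $\operatorname{div}(b_k\nabla u_k+g_k)=0$ in $U$, then $b_k\nabla u_k\rightharpoonup\bar a\nabla u$ in $L^2(U)$.*

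*Proof.* Let $\langle\cdot\rangle$ denote the mean over a period cell. For $\xi\in\mathbb R^d$, the Lax–Milgram theorem gives $v_k$ such that $\operatorname{div}(b_k^T\nabla v_k)=0$ and $v_k-\xi\cdot x$ is periodic with mean zero. Define $\bar b_k$ by $\bar b_k^T\xi=\langle b_k^T\nabla v_k\rangle$. Then
$$\xi\cdot\bar b_k^T\xi=\langle\nabla v_k\cdot b_k^T\nabla v_k\rangle\ge\Lambda\langle|\nabla v_k|^2\rangle\ge\Lambda|\xi|^2,\qquad |\bar b_k^T\xi|\le\Lambda^{-1}\langle|\nabla v_k|^2\rangle^{1/2}.$$
Hence $\langle|\nabla v_k|^2\rangle^{1/2}\le\Lambda^{-2}|\xi|$, and $\bar b_k$ is $\Lambda^3$-elliptic. Pass to a subsequence with $\bar b_k\to\bar a$. Since the cells shrink, $v_k\to\xi\cdot x$ and $b_k^T\nabla v_k\rightharpoonup\bar a^T\xi$ in $L^2_{\rm loc}$.

Let $J$ be a weak limit point of $b_k\nabla u_k$, so that $\operatorname{div}J=0$. For $\varphi\in C_c^\infty(U)$, test the equation of $u_k$ with $\varphi v_k$, test that of $v_k$ with $\varphi u_k$, and subtract. The terms $\varphi\, b_k\nabla u_k\cdot\nabla v_k$ cancel, and in the limit
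$$\int(\xi\cdot x)\,J\cdot\nabla\varphi=\int u\,\bar a^T\xi\cdot\nabla\varphi .$$
Integration by parts gives $\xi\cdot J=\xi\cdot\bar a\nabla u$. ∎

## 3. The local lemma

**Lemma 5.** *There is $C_0=C_0(d,\Lambda)\ge1$ such that for every $\delta>0$ there is $\eta=\eta(d,\Lambda,\delta)\in(0,1)$ with the following property. Let $a$ be $\Lambda$-elliptic, let $\Omega$ be a bounded domain, and let $u\in H^1_0(\Omega)$ solve (1) with $f\in L^2$. Put $w=|\nabla u|^2$. Suppose that $0<t\le1$ and*

- *(a) $\operatorname{dist}(h,P(a,\eta))<\eta t$ for all $h\in[0,1]$;*
- *(b) $\Omega$ is $\eta$-flat;*
- *(c) $\int_{B_4}(w+\eta^{-1}|f|^2)\le|B_4|$.*

*Then*
$$\int_{B_1}(S_tw-C_0)_+\le\delta|B_1|.$$

*Proof.* In this proof $C$ depends only on $d$ and $\Lambda$. We take $C_0=2^{d+1}C_1$, where $C_1=C_1(d,\Lambda)\ge1$ is the constant in (6) below, which comes from (5).

Suppose the lemma fails for some $\delta$. Then there are counterexamples $a_k,\Omega_k,u_k,f_k,t_k$ with $\eta_k\to0$. Write $P_k=P(a_k,\eta_k)$ and $w_k=|\nabla u_k|^2$. We pass to subsequences freely.

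The half-spaces in (b) converge to a half-space $H=\{x\cdot\nu>c\}$. Put $\Sigma_\rho=\{|x\cdot\nu-c|\le\rho\}$. For each $\rho>0$, the sets $\Omega_k$ and $H$ coincide in $B_4\setminus\Sigma_\rho$ when $k$ is large.

If $B_4\subset H$, subtract from $u_k$ its mean over $B_4$. Otherwise $u_k$ vanishes on a fixed ball in $B_4\setminus\overline H$ for large $k$. In both cases $u_k$ is bounded in $H^1(B_4)$ by Poincaré's inequality. In both cases, too, for each $\varphi\in C_c^\infty(B_4)$ we have $\varphi u_k\in H^1_0(\Omega_k)$ for large $k$.

We may therefore assume that $u_k\to u$ weakly in $H^1(B_4)$ and strongly in $L^2(B_4)$, with $u=0$ on $B_4\setminus H$. By (c), $f_k\to0$ in $L^2(B_4)$.

**Step 1: the energy on fixed sets.** We claim that
$$\limsup_{k\to\infty}\int_Ew_k\le C_1|E|\qquad\text{for every compact }E\subset B_3. \tag{6}$$

By (a), there is $s_k\in P_k$ with $|s_k-\sqrt{\eta_k}|<\eta_k$. Let $b_k$ be the $s_k\mathbb Z^d$-periodic field that equals $a_k$ on $[0,s_k)^d$. Every point of $B_4$ is reached from this cube in at most $C/s_k$ steps $\pm s_ke_i$. Therefore
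$$\|a_k-b_k\|_{L^\infty(B_4)}\le C\eta_k/s_k\to0 .$$

Apply Lemma 4 on balls compactly contained in $B_4\cap H$, with $g_k=f_k+(a_k-b_k)\nabla u_k$. It gives $a_k\nabla u_k\rightharpoonup\bar a\nabla u$ on these balls. On compact subsets of $B_4\setminus\overline H$, both sides vanish for large $k$. Since the sequence is bounded in $L^2(B_4)$, the weak convergence holds in $L^2(B_4)$. In particular $\operatorname{div}(\bar a\nabla u)=0$ in $B_4\cap H$, and (5) gives $|\nabla u|\le C$ in $B_3$.

Now let $0\le\varphi\in C_c^\infty(B_3)$. Test the equation of $u_k$ with $\varphi u_k$, and that of $u$ with $\varphi u\in H^1_0(B_4\cap H)$. This gives
$$\Lambda\int\varphi w_k\le-\int u_k\,a_k\nabla u_k\cdot\nabla\varphi+o(1)\ \longrightarrow\ -\int u\,\bar a\nabla u\cdot\nabla\varphi=\int\varphi\,\bar a\nabla u\cdot\nabla u\le C\int\varphi .$$
Letting $\varphi$ decrease to $\mathbf 1_E$ proves (6).

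**Step 2: translation by almost periods.** Fix $0<\sigma<1/100$. We claim that for all large $k$,
$$\|w_k(\cdot+z)-w_k\|_{L^1(B_2)}\le C\sqrt\sigma\qquad\text{for all } z\in (P_k)^d \text{ with } |z|\le2\sigma. \tag{7}$$
We split $B_2$ into the parts below, inside and above the slab $\Sigma_{\sqrt\sigma}$. In each part, how large $k$ must be does not depend on $z$.

*Below the slab*, both $w_k$ and $w_k(\cdot+z)$ vanish.

*Inside the slab*, both $x$ and $x+z$ lie in the fixed compact set $\overline{B_{5/2}}\cap\Sigma_{2\sqrt\sigma}$, which has measure at most $C\sqrt\sigma$. By (6), this part contributes at most $C\sqrt\sigma$.

*Above the slab*, consider $v=u_k(\cdot+z)-u_k$. In $U=\{x\in B_3:\ x\cdot\nu>c+\sqrt\sigma/2\}$ it solves $\operatorname{div}(a_k\nabla v+\gamma)=0$, where
$$\gamma=\big(a_k(\cdot+z)-a_k\big)\nabla u_k(\cdot+z)+f_k(\cdot+z)-f_k .$$
Since $\|a_k(\cdot+z)-a_k\|_\infty\le d\eta_k$, hypothesis (c) gives
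$$\|\gamma\|_{L^2(B_3)}\le C\sqrt{\eta_k},\qquad \|v\|_{L^2(B_3)}\le|z|\,\|\nabla u_k\|_{L^2(B_4)}\le C\sigma .$$
Let $U'=\{x\in B_2:\ x\cdot\nu>c+\sqrt\sigma\}$. For large $k$, Caccioppoli's inequality yields
$$\|\nabla v\|_{L^2(U')}\le C\sigma^{-1/2}\|v\|_{L^2(U)}+C\|\gamma\|_{L^2(U)}\le C\sqrt\sigma .$$
Finally, $|w_k(\cdot+z)-w_k|\le|\nabla v|\,(|\nabla u_k(\cdot+z)|+|\nabla u_k|)$. The Cauchy–Schwarz inequality completes the proof of (7).

**Step 3: conclusion.** Put $W_k=S_{t_k}w_k$ and let $h\in B_\sigma$. By (a) and the symmetry of $P_k$, there is $z\in(P_k)^d$ with $|h-z|\le\sqrt d\,\eta_kt_k$. For large $k$ this forces $|z|\le2\sigma$. Using (4) for $w_k\mathbf 1_{B_4}$, and then (3) and (7), we get
$$\begin{aligned}\|W_k(\cdot+h)-W_k\|_{L^1(B_1)}&\le\|W_k(\cdot+h)-W_k(\cdot+z)\|_{L^1(B_1)}+\|W_k(\cdot+z)-W_k\|_{L^1(B_1)}\\&\le C\eta_k+C\sqrt\sigma .\end{aligned}$$
Averaging over $h\in B_\sigma$ gives, for large $k$,
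$$\|S_\sigma W_k-W_k\|_{L^1(B_1)}\le C\sqrt\sigma. \tag{8}$$

Next, cover $B_2$ by finitely many balls $B_\sigma(x_j)$ with $x_j\in B_2$. Each ball $B_\sigma(x)$ with $x\in B_2$ lies in some $\overline{B_{2\sigma}(x_j)}\subset B_3$. So (6) gives $S_\sigma w_k\le2^{d+1}C_1=C_0$ on $B_2$ for large $k$. Hence
$$S_\sigma W_k=S_{t_k}S_\sigma w_k\le C_0\quad\text{on }B_1 .$$
Together with (8), this gives $\int_{B_1}(W_k-C_0)_+\le C\sqrt\sigma$ for large $k$. Choosing $\sigma$ with $C\sqrt\sigma\le\delta|B_1|$ gives a contradiction. ∎

## 4. Crossing a range of scales

Let $p>2$ and $q=p/2$. Let $\Omega$ be a bounded $C^1$ domain, let $a$ be $\Lambda$-elliptic, and let $u\in H_0^1(\Omega)$ solve (1) with $f\in L^p(\Omega)^d$. Put $w=|\nabla u|^2$ and
$$\Phi(r)=\|S_rw\|_{L^q(\mathbb R^d)}+\|f\|_{L^p(\Omega)}^2 .$$
This is finite for every $r>0$, because $S_rw\in L^1\cap L^\infty$.

**Lemma 6.** *There are $\eta\in(0,1)$ and $K\ge1$, depending only on $d,\Lambda,p$, with the following property. If $\ell>0$, $0<R\le r_0(\Omega,\eta)$ and*
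$$\operatorname{dist}(h,P(a,\eta))\le2\ell\qquad\text{for all }h\in[0,R], \tag{9}$$
*then $\Phi(\ell)\le K\Phi(R)$.*

*Proof.* Let $\delta\in(0,1)$ be chosen below, and take $\eta$ from Lemma 5. Put $t=3\ell/\eta$ and $F=\eta^{-1}|f|^2$. Fix $\lambda>0$.

Suppose $S_tw(x)>C_0\lambda$. The continuous function $r\mapsto S_r(w+F)(x)$ exceeds $\lambda$ at $r=t$. It tends to $0$ as $r\to\infty$, uniformly in $x$. So there is a largest radius $r_x>t$ at which it equals $\lambda$, and these radii are bounded.

By Vitali's lemma, there are countably many disjoint balls $B^i=B_{r_i}(x_i)$, with $r_i>t$, such that the balls $5B^i$ cover $\{S_tw>C_0\lambda\}$ and
$$\int_{B^i}(w+F)=\lambda|B^i|,\qquad\int_{kB^i}(w+F)\le\lambda|kB^i|\quad\text{for all }k\ge1. \tag{10}$$

*Small balls: $5r_i\le R$.* Put $r=5r_i$. Apply Lemma 5 in $(\Omega-x_i)/r$, with $t/r$ in place of $t$, to
$$a(x_i+r\,\cdot),\qquad \frac{u(x_i+r\,\cdot)}{r\sqrt\lambda},\qquad \frac{f(x_i+r\,\cdot)}{\sqrt\lambda}.$$
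Hypothesis (a) follows from (9), since $2\ell<\eta t$. Hypothesis (b) holds because $r\le r_0$, and (c) is (10) with $k=20$. We obtain
$$\int_{5B^i}(S_tw-C_0\lambda)_+\le5^d\delta\,\lambda|B^i| .$$

*Large balls: $5r_i>R$.* Here (3) and (10) give
$$\int_{5B^i}(S_tw-C_0\lambda)_+\le\int_{10B^i}w\le10^d\lambda|B^i| .$$

Put $G_s=2^{d+1}(S_sw+F)$. If $s\le r_i$, then (3) and (10) give $\int_{B^i}G_s\ge2\lambda|B^i|$, and therefore
$$\lambda|B^i|\le\int_{B^i}(G_s-\lambda)_+ .$$
Use this with $s=t$ for the small balls and with $s=R/5$ for the large ones. Summing over the disjoint balls gives
$$\int_{\mathbb R^d}(S_tw-C_0\lambda)_+\le5^d\delta\int_{\mathbb R^d}(G_t-\lambda)_++10^d\int_{\mathbb R^d}(G_{R/5}-\lambda)_+ .$$

Multiply by $\lambda^{q-2}$ and integrate over $\lambda>0$. Since $\int_0^\infty(y-\lambda)_+\lambda^{q-2}\,d\lambda=y^q/(q(q-1))$ for $y\ge0$, we find
$$\|S_tw\|_q^q\le C\delta\,\|S_tw\|_q^q+C\|S_{R/5}w\|_q^q+C\|F\|_q^q .$$
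Here $C=C(d,\Lambda,p)$ does not depend on $\delta$, because $C_0$ does not. Choose $\delta$ with $C\delta\le1/2$ and absorb the first term, which is finite. By (2), $S_\ell w\le(3/\eta)^dS_tw$ and $S_{R/5}w\le5^dS_Rw$. The lemma follows. ∎

## 5. Proof of Theorem 2

For $p=2$, the Lax–Milgram theorem gives a unique solution, with $\|\nabla u\|_2\le\Lambda^{-1}\|f\|_2$.

**The case $p>2$.** Keep the notation of §4, and write $P=P(a,\eta)$ and $r_0=r_0(\Omega,\eta)$. Start from any $\ell_0\in(0,r_0)$. Given $\ell_j<r_0$, define
$$\ell_{j+1}=\text{the least } h\in(0,r_0)\text{ with }\operatorname{dist}(h,P)=2\ell_j .$$
If there is no such $h$, put $\ell_{j+1}=r_0$ and stop.

The function $\operatorname{dist}(\cdot,P)$ is continuous and vanishes at $0$. So it is at most $2\ell_j$ on $[0,\ell_{j+1}]$, and Lemma 6 gives
$$\Phi(\ell_j)\le K\Phi(\ell_{j+1}).$$

Suppose $\ell_{j+1}<r_0$. Then $\ell_{j+1}\ge2\ell_j$, because $0\in P$. Moreover $\ell_{j+1}-\ell_i\notin P$ for every $i\le j$, since otherwise
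$$\operatorname{dist}(\ell_{j+1},P)\le\ell_i<2\ell_j .$$
Thus the terms $\ell_j$ below $r_0$ are distinct, and no two of them differ by an $\eta$-period. There are at most $N$ of them, so the sequence reaches $r_0$ in at most $N$ steps. Therefore
$$\|S_{\ell_0}w\|_q\le K^N\Phi(r_0).$$

By Young's inequality and the case $p=2$,
$$\|S_{r_0}w\|_q\le|B_{r_0}|^{1/q-1}\|w\|_1\le C(d,\Lambda,p,\Omega)\|f\|_p^2 .$$
Now let $\ell_0\to0$. Lebesgue's differentiation theorem and Fatou's lemma give
$$\|\nabla u\|_p^2=\|w\|_q\le CK^N\|f\|_p^2 .$$
Since $\Omega$ is $C^1$ and $u$ has zero trace, $u\in W_0^{1,p}(\Omega)$. Uniqueness follows from the case $p=2$.

**The case $1<p<2$.** Use the constants $\eta,K$ of the conjugate exponent $p'$. Let $u\in W^{1,p}_0(\Omega)$ solve (1), and let $g\in L^{p'}(\Omega)^d$. Since $N(a^T,\eta)=N$, the previous case gives $v\in W_0^{1,p'}(\Omega)$ with $-\operatorname{div}(a^T\nabla v)=\operatorname{div}g$ and $\|\nabla v\|_{p'}\le CK^N\|g\|_{p'}$. Then
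$$\int g\cdot\nabla u=-\int a\nabla u\cdot\nabla v=\int f\cdot\nabla v\le CK^N\|f\|_p\|g\|_{p'} .$$
This proves the estimate, and hence uniqueness. Existence follows by approximating $f$ in $L^p$ by fields in $L^2$. ∎

This completes the proofs of Theorems 1 and 2.

## 6. Systems and the Neumann problem

These two variants are mentioned in [NZ2], and the proof covers both.

**Systems.** We used neither the maximum principle nor the De Giorgi–Nash theorem. The proof applies unchanged to systems, with the ellipticity condition imposed on all matrices $\xi$.

**The Neumann problem.** Suppose $\int_\Omega(a\nabla u+f)\cdot\nabla\varphi=0$ for all $\varphi\in C^\infty(\overline\Omega)$, and put $w=|\nabla u|^2\mathbf 1_\Omega$. In Lemma 5, take $u\in H^1(\Omega)$ and make two changes to the hypotheses:

- In (c), replace $B_4$ by $B_{40}$.
- In (b), require also that if $\partial\Omega$ meets $B_4$, then $\Omega$ agrees in $B_{40}$ with $\{x_d>\psi(x')\}$ in some rotated coordinates, where $\psi$ is $1$-Lipschitz.

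Both are available in §4: the first by (10), and the second after decreasing $r_0$.

In the proof of Lemma 5, extend $u_k$ to $B_4$ by the reflection $(x',x_d)\mapsto(x',2\psi_k(x')-x_d)$ instead of by zero, and subtract its mean. The extensions are bounded in $H^1(B_4)$.

Step 1 now gives $\mathbf 1_{\Omega_k}a_k\nabla u_k\rightharpoonup\mathbf 1_H\bar a\nabla u$, and this limit is divergence free in $B_4$. So $u$ satisfies the homogeneous conormal condition on $B_4\cap\partial H$, for which (5) is equally classical. The energy computation holds with the factors $\mathbf 1_{\Omega_k}$ and $\mathbf 1_H$ inserted, and it gives (6).

Steps 2 and 3 and §§4–5 are unchanged, with $W^{1,p}(\Omega)/\mathbb R$ in place of $W^{1,p}_0(\Omega)$.
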